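\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathrm F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ttr}{\overline{\operatorname{tr}}\,}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{\underline{#1}}}

\title{Optimal rates for aggregation of affine estimators\\ under finitely many moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng (2026) found the minimax rate for convex aggregation of $M$ affine estimators computed from the same $n$ observations, assuming sub-Gaussian errors. We assume only $q>2$ finite moments. We determine the minimax rate up to constants for every $q$, $n$ and $M$, and show that Mallows' $C_p$ attains it without knowing $q$. For $M\le\sqrt n$, four moments suffice for the sub-Gaussian rate $M/n$, and no smaller number does. Beyond $\sqrt n$, the rate is larger than the sub-Gaussian one for every finite $q$.

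We also treat linear aggregation. If $q>4$, a trimmed version of Mallows' rule attains the rate $M/n$ for arbitrary affine estimators, with no condition on stable ranks, operator norms, intercepts or the mean. If $q<4$, no procedure attains this rate.
\end{abstract}

\section{Introduction}

Model averaging combines several fitted estimators with weights chosen from the data. It is widely used in economics and forecasting, where errors often have heavy tails. It is therefore natural to ask how many moments an optimal choice of weights requires, and what is lost when they are missing.

\subsection{Motivation}

For deterministic candidates and Gaussian errors, the optimal rates of model-selection, convex and linear aggregation are classical (Tsybakov, 2003; Rigollet and Tsybakov, 2011). For affine estimators computed on the aggregation sample, model-selection aggregation was developed by Leung and Barron (2006), Dalalyan and Salmon (2012) and Bellec (2018).

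The closest work is Peng (2026). It shows that Mallows' $C_p$ attains the classical convex rate when the matrices have bounded operator norm. It also obtains the classical linear rate under a lower bound on stable ranks. Both results need sub-Gaussian errors.

The model averaging literature works instead with moment conditions (Hansen, 2007; Wan et al., 2010; Zhang, 2021). For least squares candidates and four moments, Peng (2025) obtained the remainder $\sqrt{M/n}$ with leading constant one, and $M^2/n$ with leading constant $1+o(1)$. The optimal remainder was not known.

\subsection{Contributions}

\begin{enumerate}
\item We find the minimax rate of convex aggregation under $q$ moments, for all $q>2$, $n$ and $M$, with no logarithmic gap. The ordinary Mallows aggregate attains it.
\item In particular, the $M/n$ risk bound of Peng (2026, Theorem 2) holds under four moments. For $q<4$ the rate for small $M$ is $(M/n)^{q/2-1}$, even for least squares candidates.
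\item For $q>4$ we attain the rate $M/n$ in linear and convex aggregation with no assumption on the candidates or the mean. This removes both the stable-rank condition and sub-Gaussianity from the risk bound of Peng (2026, Theorem 5).
\end{enumerate}

\subsection{Other related work}

Comminges et al.\ (2021) showed that polynomial tails change the rate of sparse estimation in the sequence model. Our lower bounds use the same mechanism: a spike in the signal cannot be told from a spike in the noise. Mendelson (2017) and Han and Wellner (2019) study heavy tails under random design, for function classes that do not depend on the data. The condition $q>4$ also appears in Vershynin's (2011) bound for products of random and deterministic matrices, which is close in spirit to our Lemma~\ref{lem:cone}.

\subsection{Organization}

Section~\ref{sec:setup} states the problem. Sections~\ref{sec:convex} and~\ref{sec:linear} treat convex and linear aggregation. Section~\ref{sec:disc} lists what remains open. The proofs are in the Appendix.

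\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

We observe $Y=f+\xi\in\R^n$. Fix $q>2$ and $\kappa>1$. Let $\mathcal P_{q,\kappa}$ be the set of laws of $\xi$ with independent coordinates such that
\[
\E\xi_i=0,\qquad \E\xi_i^2=\sigma^2,\qquad \E|\xi_i|^q\le(\kappa\sigma)^q .
\]
The variance $\sigma^2$ is known. We write $p=\min(q,4)/2$.

A collection $\mathcal M$ consists of $M\ge2$ estimators $\hat f_j=A_jY+b_j$, with deterministic $A_j$ and $b_j$. For $w\in\R^M$ put $A_w=\sum_jw_jA_j$, $b_w=\sum_jw_jb_j$ and $\hat f_w=A_wY+b_w$. The loss is $L_n(\hat f,f)=\|\hat f-f\|^2/n$, and the risk $R_n$ is its expectation.

Fix $F>0$ and $\phi\ge1$. Let $\mathcal F_n(F)=\{f:\|f\|^2\le nF^2\}$. Let $\mathbb M_{M,\phi,F}$ be the family of collections with $\|A_j\|_\op\le\phi$ and $b_j\in\mathcal F_n(F)$ for all $j$. We use three weight sets: the simplex $\W_{\rm C}$, the whole space $\W_{\rm L}=\R^M$, and $\W_\phi=\{w:\|A_w\|_\op\le\phi\}$.

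\subsection{Definitions of minimax optimality}

Our lower bounds concern the minimax excess risk
\[
\mathcal R(\mathcal M,\W)=\inf_{\tilde f}\ \sup_{f\in\mathcal F_n(F),\ P\in\mathcal P_{q,\kappa}}\Big\{R_n(\tilde f,f)-\inf_{w\in\W}R_n(\hat f_w,f)\Big\},
\]
where $\tilde f$ ranges over all estimators. Our upper bounds concern
\[
\Delta(\tilde f,\W)=\E\Big[L_n(\tilde f,f)-\inf_{w\in\W}L_n(\hat f_w,f)\Big],
\]
which is at least the excess risk. Matching bounds therefore settle the rate for both benchmarks.

Under sub-Gaussian errors, Peng (2026) showed that the convex rate is $M/n$ for $M\le\sqrt n$ and $\{\log(eM/\sqrt n)/n\}^{1/2}$ for larger $M$. We answer three questions.
\begin{description}
\item[Q1.] What is the convex rate under $q$ moments, and when is it the sub-Gaussian rate?
\item[Q2.] Is Mallows' criterion still optimal?
\item[Q3.] How many moments are needed for linear aggregation of arbitrary affine estimators at rate $M/n$?
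\end{description}

\section{Convex aggregation}\label{sec:convex}

Let $s$ be the largest integer in $[1,n]$ with $(en/s)^s\le M$, and let $s=1$ if there is none. Put
\begin{equation}\label{eq:tau}
\bar M=(M-1)\wedge n,\qquad \tau=1\vee\big(\bar M/\sqrt{ns}\big)^{1/(q-1)},\qquad \psi^{(1)}=\frac{\bar M}{n}\,\tau^{2-q}.
\end{equation}
Equivalently,
\[
\psi^{(1)}\asymp\begin{cases}M/n,& M\le\sqrt n,\\ n^{-1/2}(M/\sqrt n)^{1/(q-1)},&\sqrt n<M\le n,\\ (s/n)^{(q-2)/(2q-2)},&M>n.\end{cases}
\]
For $n<M\le e^n$ one has $s\asymp\log M/\log(en/\log M)$. Next put
\[
\psi^{(2)}=\min\Big\{\Big(\frac Mn\Big)^{q/2-1},\ \Big(\frac{\log M}{n}\Big)^{1-2/q},\ 1\Big\}\quad\text{if }q\le4,\qquad \psi^{(2)}=0\quad\text{if }q>4 .
\]
The rate is $\psi_{n,M,q}=\psi^{(1)}\vee\psi^{(2)}$.

\subsection{Lower bounds}

\begin{theorem}[Lower bound]\label{th:1}
There is $c>0$, depending only on $q,\kappa,F/\sigma$, such that for all $n\ge1$ and $M\ge2$ some $\mathcal M\in\mathbb M_{M,1,F}$ satisfies
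\[
\mathcal R(\mathcal M,\W_{\rm C})\ge c\,\sigma^2\psi_{n,M,q}.
\]
\end{theorem}

The proof uses one known, symmetric, i.i.d.\ error law for each $(n,M)$. The term $\psi^{(1)}$ is forced by deterministic candidates. The term $\psi^{(2)}$ is forced by diagonal smoothers, which are orthogonal projections when $M<n^{1-2/q}$.

\subsection{Upper bounds}

Let $\hat w$ be any minimizer over $\W$ of Mallows' criterion
\[
C_p(w)=\|\hat f_w-Y\|^2+2\sigma^2\tr A_w .
\]

\begin{theorem}[Upper bound]\label{th:2}
Let $\W=\W_\phi$, or let $\W=\W_{\rm C}$ and $\max_j\|A_j\|_\op\le\phi$. For all $f\in\R^n$, all intercepts and all $P\in\mathcal P_{q,\kappa}$,
\[
\Delta(\hat f_{\hat w},\W)\le C\sigma^2\,(1\wedge M/n)^{p-1},
\]
where $C$ depends only on $q,\kappa,\phi$. For $q\ge4$ the bound is at most $C\sigma^2M/n$.
\end{theorem}

\begin{theorem}[Upper bound]\label{th:3}
Let $\W=\W_{\rm C}$. For all $n\ge1$, $M\ge2$, $\mathcal M\in\mathbb M_{M,\phi,F}$, $f\in\mathcal F_n(F)$ and $P\in\mathcal P_{q,\kappa}$,
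\[
\Delta(\hat f_{\hat w},\W_{\rm C})\le C\sigma^2\psi_{n,M,q},
\]
where $C$ depends only on $q,\kappa,\phi,F/\sigma$.
\end{theorem}

The proof in Peng (2026) applies chaining to a quadratic form in $\xi$, which requires exponential tails. We use an exact decoupling identity instead. It leaves a linear process in $\xi$, a sum over the variables $\xi_i^2$, and a lower bound for $\|\hat f_w\|$. Only the sum is affected by the fourth moment.

Theorems~\ref{th:1} and~\ref{th:3} answer Q1 and Q2:
\[
\sup_{\mathcal M\in\mathbb M_{M,\phi,F}}\mathcal R(\mathcal M,\W_{\rm C})\asymp\sigma^2\psi_{n,M,q},
\]
and Mallows' rule attains this rate for all $q$ at once. There are three cases.
\begin{itemize}
\item For $q>4$, affine candidates cost no more than deterministic ones.
\item For $q=4$, the rate $M/n$ persists until $M\asymp\sqrt{n\log n}$.
\item For $q<4$, two affine candidates already cost $n^{1-q/2}$, while two deterministic ones cost $1/n$.
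\end{itemize}
For every $q$, the ratio of $\psi_{n,M,q}$ to the sub-Gaussian rate diverges when $M/\sqrt n\to\infty$ and $\log M=o(n)$.

\section{Linear aggregation}\label{sec:linear}

\subsection{Lower bounds}

\begin{theorem}[Lower bound]\label{th:4}
There is $c>0$, depending only on $q,\kappa,F/\sigma$, such that for all $n\ge1$ and $M\ge2$ some $\mathcal M\in\mathbb M_{M,1,F}$ satisfies
\[
\mathcal R(\mathcal M,\W)\ge c\,\sigma^2(1\wedge M/n)^{p-1}\qquad\text{for }\W\in\{\W_{\rm L},\W_\phi\}.
\]
\end{theorem}

With Theorem~\ref{th:2}, this settles the rate over $\W_\phi$ for every $q>2$.

\subsection{Upper bounds}

For a matrix $A$, let $A^\circ$ be the part of its singular value decomposition with singular values at most one. Define the trimmed trace and the effective rank by
\[
\ttr A=\tr A^\circ,\qquad \nu(A)=\tr\min(A^\top A,I),
\]
where the minimum acts on eigenvalues.

Let $D\ge1$ be the dimension of the span of the pairs $(A_j,b_j)$, so that $D\le M$. Put $c_0=2^{-12}$ and $\mathcal B_k=\{w:\|\hat f_w\|^2\le c_0\sigma^2k\}$. Let $\hat k$ be the smallest $k\in\{2^j(D\wedge n):j\ge0\}$ such that $\nu(A_w)\le k$ for all $w\in\mathcal B_k$. It exists because $\nu\le n$. Define
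\begin{equation}\label{eq:est}
\hat\mu\in\mathop{\rm argmin}_{\mu\in\operatorname{span}(\hat f_1,\dots,\hat f_M)}\ \sup_{w\in\mathcal B_{\hat k}}\big|\ip{Y-\mu}{\hat f_w}-\sigma^2\,\ttr A_w\big| .
\end{equation}
The objective is finite, convex and coercive, and we take its minimizer of least norm. With $\tr$ in place of $\ttr$, it would vanish exactly at the solution of Mallows' normal equations. The estimator uses $\sigma$, but not $q$ or $\kappa$.

\begin{theorem}[Upper bound]\label{th:5}
Let $q>4$. For every collection of affine estimators, all $f\in\R^n$ and all $P\in\mathcal P_{q,\kappa}$,
\[
\Delta(\hat\mu,\W_{\rm L})\le C\sigma^2\,\frac{D\wedge n}{n},
\]
where $C$ depends only on $q$ and $\kappa$. The projection of $\hat\mu$ onto the convex hull of $\hat f_1,\dots,\hat f_M$ satisfies the same bound relative to $\W_{\rm C}$.
\end{theorem}

Theorems~\ref{th:4} and~\ref{th:5} answer Q3 except at the endpoint. More than four moments suffice, and fewer than four do not.

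\section{Discussion}\label{sec:disc}

For convex aggregation with bounded matrices the rate is now known for all $q>2$. For unrestricted linear aggregation with $q\le4$ we have only the lower bound of Theorem~\ref{th:4}. We do not know whether it is attained, in particular at $q=4$.

Our bounds are in expectation. Markov's inequality gives bounds in probability, but not the exponential tails available for sub-Gaussian errors. We assume that $\sigma^2$ is known, and we have no efficient algorithm for \eqref{eq:est}.

\appendix
\section*{Appendix}

By rescaling we take $\sigma=1$. Constants $c,C$ depend only on the parameters allowed in the theorem being proved. For vectors, $xy$ is the coordinatewise product, and $x_I$ is $x$ with the coordinates outside $I$ set to zero. The projector onto the range of a matrix $X$ is $P_X$. The vector $\eps$ of random signs and the standard Gaussian matrix $G$ are independent of everything else. We write
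\[
\zeta_i=\xi_i^2-1,\qquad a_w=A_wf+b_w,\qquad g_w=\hat f_w=a_w+A_w\xi .
\]

\section{Proof of Theorem~\ref{th:1}}\label{app:lower}

Put $\alpha=\min\{1,\kappa-1,F/2\}$.

\begin{lemma}[Spike prior]\label{lem:spike}
Let $\tau\ge1$ be arbitrary and $t=\alpha\tau$. Take $\ell$ disjoint groups of $N\le\tau^q$ coordinates each. Call a subset $S$ of their union admissible if it meets each group at most once. Suppose $\ell\tau^2\le2n$, and that for every admissible $S$ and every $P\in\mathcal P_{q,\kappa}$,
\[
\inf_{w\in\W}nR_n(\hat f_w,t1_S)\le|S|t^2/2 .
\]
Then $n\mathcal R(\mathcal M,\W)\ge\alpha^2\ell N\tau^{2-q}/480$.
\end{lemma}

\begin{proof}
Let $\pi=\tau^{-q}/4$ and $\xi_i=(1-\pi t^2)^{1/2}\eps_i+t\eta_i$. Here $\eta_i$ equals $1$ and $-1$ with probability $\pi/2$ each, and is zero otherwise. The variance is one and $\|\xi_i\|_{L_q}\le1+\alpha\le\kappa$.

Draw $S$ independently across groups, choosing each coordinate with probability $\rho=\pi/20$. Set $f=t1_S$, which lies in $\mathcal F_n(F)$. For a coordinate $i$ in a group, the events
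\[
\{f_i=t,\ \eta_i=0\}\qquad\text{and}\qquad\{f=0\text{ on the group of }i,\ \eta_i=1\}
\]
have probabilities at least $3\rho/4$ and $9\rho$. They give $Y$ the same conditional law. So the Bayes risk for $f_i$ is at least
\[
t^2\,\frac{(3\rho/4)(9\rho)}{3\rho/4+9\rho}\ge\frac23\rho t^2 .
\]
Since $\E|S|=\ell N\rho$, the average of $n$ times the excess risk is at least $\ell N\rho t^2/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Dictionaries with fewer than $M$ elements are completed by repetition.

\step{Step 1: The term $\psi^{(1)}$.}
Take $\tau$ from \eqref{eq:tau}. We have $\tau^q\le\bar M/s$. Indeed, if $\tau>1$ then $\tau^q=\tau\bar M/\sqrt{ns}$ and $\tau\le\sqrt{n/s}$. If $\tau=1$, note that $s\ge2$ forces $\bar M=n$.

Let $N=\lfloor\tau^q\rfloor$, $J=\lfloor\bar M/(sN)\rfloor\ge1$ and $\ell=sJ$. Then
\[
\bar M/2\le\ell N\le\bar M,\qquad \ell\tau\le2\sqrt{ns},\qquad \ell\tau^2\le2n .
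\]
Arrange the groups in $J$ blocks of $s$ groups. The candidates are the deterministic vectors $F\sqrt{n/s}\,1_{S'}$, where $S'$ is admissible, possibly empty, and lies in one block. Their number is $JN+1\le M$ if $s=1$, and at most $J(N+1)^s\le(2n/s)^s\le M$ otherwise.

Each $t1_S$ is a nonnegative combination of $J$ candidates, with total weight $\alpha\ell\tau/(F\sqrt{ns})\le1$. The oracle risk is therefore zero, and Lemma~\ref{lem:spike} gives the bound $c\psi^{(1)}$.

\step{Step 2: Cells.}
Let $q\le4$. Since $\psi^{(1)}\ge1/n$, we may assume that $n$ exceeds a large constant $n_1$. Now take
\[
\tau^2=\max\{n/M,\ (n/\log M)^{2/q},\ \alpha^{-2}\},
\]
and put $n'=\lfloor\alpha^2n/8\rfloor$, $N=\lfloor\tau^q\rfloor\wedge n'$ and $\ell=\lfloor n'/N\rfloor$. Then $t\ge1$ and $\ell N\tau^{2-q}\asymp n\psi^{(2)}$. Also $\ell\le1\vee(n\tau^{-q}/4)$, so $\ell\tau^2\le2n$.

Cut each group into $K=\lceil N/\lfloor t^2\rfloor\rceil$ cells of size at most $t^2$. Since $2\ell N/t^2\le M/4$, we have $\ell K<M/4+\ell$.

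Let $\Pi_S$ be the coordinate projection onto the cells that meet $S$. At $f=t1_S$,
\[
\E\|\Pi_SY/2-f\|^2\le|S|(t^2/4+t^2/4).
\]
By Lemma~\ref{lem:spike}, it suffices to find $M$ matrices of norm at most one whose convex hull contains every $\Pi_S/2$. If $\ell=1$, take zero and the $K\le M-1$ cell projections.

\step{Step 3: A small dictionary for several groups.}
Let $\ell\ge2$. Then $\tau^q\le n$, so $M\ge n^{1-2/q}$, and $\ell\le(\log M)/4$. Put $m=\lceil4\ell^2\log(en)\rceil$. By Hoeffding's inequality and a union bound, there are $\chi_1,\dots,\chi_m\in\{\pm1\}^K$ such that
\[
h(c,c')=\frac1m\sum_r\chi_r(c)\chi_r(c')\quad\text{satisfies}\quad|h(c,c')|\le1/\ell\quad\text{for }c\ne c' .
\]
Identify a function of the group $g$ and the cell $c$ with a diagonal matrix, zero outside the groups. Take the zero matrix and
\[
d_{r,\theta}(g,c)=\theta_g\chi_r(c),\qquad d'_{g_0,c_0}(g,c)=-\ell\,h(c_0,c)\,1\{g=g_0,\ c\ne c_0\},
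\]
for all $r\le m$, $\theta\in\{\pm1\}^\ell$ and cells $(g_0,c_0)$. All have norm at most one. Their number is $2^\ell m+\ell K+1$. This is at most $M$ for $n\ge n_1$, because $2^\ell\le M^{1/4}$ and $m\le C\log^3M$.

Suppose $S$ occupies the cell $c_g$ in each group $g$ that it meets. Average $d_{r,\theta}$ over uniform $r$, with $\theta_g=\chi_r(c_g)$ in occupied groups and $\theta_g$ uniform in the others. The result is $h(c_g,c)$ in occupied groups and zero elsewhere. Adding $\ell^{-1}\sum_gd'_{g,c_g}$ gives $\Pi_S$. The total weight is at most two, so $\Pi_S/2$ is in the convex hull.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}

\subsection{Preliminaries}

The first lemma is an exact form of decoupling by random selectors, as used by Rudelson and Vershynin (2013).

\begin{lemma}[Decoupling identity]\label{lem:dec}
Let $x,g$ be vectors and $B$ a square matrix. Put $I=\{i:\eps_i=1\}$ and $y=g-B(\eps x)$. Then
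\[
\ip xg-\sum_ix_i^2B_{ii}=2\E_\eps\ip{x_I}{y},\qquad \E_\eps\|y\|^2=\|g\|^2+\sum_ix_i^2\|Be_i\|^2 .
\]
If $g=a+Bx$, then $y=a+2Bx_{I^c}$.
\end{lemma}

\begin{proof}
Use $2x_I=x+\eps x$ and $2x_{I^c}=x-\eps x$, and expand.
\end{proof}

For a set of vectors $\cC$, let $\Pi_l$ be the projector onto $\operatorname{span}\{y^{\otimes l}:y\in\cC\}$, and let $h_l(\cC)$ be its rank. Let $\mathsf E_l$ be the $l$th elementary symmetric polynomial. Dimension counts of this kind are familiar in algebraic complexity (Shoup and Smolensky, 1997). The logarithmic truncation below resembles that of Catoni (2012).

\begin{lemma}[Tensor bound]\label{lem:tensor}
Suppose $H\ge0$ and $h_l(\cC)\le e^H4^l$ for all $l\ge1$. Let the $\eta_i$ be independent and centered, with variances at most $v$. There is a random variable $V\ge0$ with $\E e^V\le2e^H$ such that, for all $y\in\cC$ and all decompositions $\eta y=x'+x''$,
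\[
|\ip\eta y|\le C\big\{\sqrt V(\sqrt v\,\|y\|+\|x''\|)+\|x'\|_1\big\}.
\]
In particular, if the $\eta_i$ are bounded by a constant, then $|\ip\eta y|\le C\sqrt V\|y\|$.
\end{lemma}

\begin{proof}
Assume $v=1$. Let $\eta^{[l]}$ be the tensor with entries $\eta_{i_1}\cdots\eta_{i_l}$ at distinct indices, and zero elsewhere. For a symmetric unit tensor $\theta$, orthogonality of the monomials gives $\E\ip{\eta^{[l]}}{\theta}^2\le l!$. Hence $\chi_l=\|\Pi_l\eta^{[l]}\|^2/l!$ has mean at most $h_l$.

Since $l!\,\mathsf E_l(\eta y)=\ip{\eta^{[l]}}{y^{\otimes l}}$, we have $\mathsf E_l(\eta y)^2\le\chi_l\|y\|^{2l}/l!$ on $\cC$. Put $\chi_0=1$ and $e^V=\sum_{l\ge0}8^{-l}\chi_l$, so that $\E e^V\le2e^H$. For real $t$, the Cauchy--Schwarz inequality gives
\[
\prod_i\big|1+(1+\sqrt{-1})\,t\eta_iy_i\big|^2\le\Big(\sum_l2^{l/2}|t|^l|\mathsf E_l(\eta y)|\Big)^2\le\exp(V+16t^2\|y\|^2).
\]
For real $z$ we have $\log(1+2z+2z^2)\ge2z-C\min(z^2,|z|)$. Moreover $\min(z^2,|z|)\le2|z'|+4z''^2$ whenever $z=z'+z''$. Thus
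\[
2t\ip\eta y\le V+Ct^2(\|y\|^2+\|x''\|^2)+C|t|\,\|x'\|_1 .
\]
Optimize over $t$.
\end{proof}

The next lemma says that no combination of large effective rank can be small at the observed point.

\begin{lemma}[Uniform small-ball bound]\label{lem:small}
Let $\mathcal V$ be a linear space of pairs $(A,a)$ of dimension at most $D$, where $D\ge1$. For every $k\ge CD$,
\[
\P\big(\exists(A,a)\in\mathcal V:\ \nu(A)\ge k,\ \|a+A\xi\|^2\le c_0k\big)\le e^{-ck}.
\]
Consequently $\Omega(\mathcal V)=\sup_{\mathcal V}\{\nu(A)-2c_0^{-1}\|a+A\xi\|^2\}$ satisfies $\P\{\Omega(\mathcal V)>C(D+x)\}\le e^{-x}$ for $x\ge0$. The constants depend only on $q$ and $\kappa$.
\end{lemma}

We use two facts from algebraic geometry.
\begin{itemize}
\item A system of $D+m$ polynomial equations in $(w,v)\in\C^D\times\C^m$, each of degree at most $2$ in $w$ and at most $1$ in $v$, has at most $2^D\binom{D+m}{D}$ isolated solutions. This is the multihomogeneous B\'ezout theorem (Morgan and Sommese, 1987).
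\item The polynomials of degree at most $l$, restricted to an irreducible variety $\mathcal X$ of dimension $d$, form a space of dimension at most $\deg\mathcal X\cdot\binom{d+l}{d}$ (Chardin, 1989).
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $m=\lfloor k/16\rfloor$. In Steps 1 and 2, $X_w$ is a deterministic $(n+1)\times m$ matrix, linear in $w\in\R^D$. We write $P=P_{X_w}$, where $w$ ranges over the points at which $X_w$ has rank $m$. If there are no such points, the conclusion of Step 2 is vacuous.

\step{Step 1: Dimension count.}
Fix a vector $z$ and let $\cC(z)=\{Pz\}$. Consider the map $w\mapsto X_w(X_w^\top X_w)^{-1}X_w^\top z$ on the open subset of $\C^D$ where it is defined. The Zariski closure $\mathcal X$ of its image is irreducible, of some dimension $d\le D$.

A generic affine subspace of codimension $d$ meets $\mathcal X$ in $\deg\mathcal X$ points of the image, and their fibers have pure dimension $D-d$. Impose on $(w,v)$:
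\begin{itemize}
\item the $m$ normal equations $X_w^\top(z-X_wv)=0$;
\item the $d$ equations saying that $X_wv$ lies in this subspace;
\item $D-d$ generic affine equations in $w$.
\end{itemize}
Each of the $\deg\mathcal X$ points yields an isolated solution. The two facts above give
\[
h_l(\cC(z))\le2^D\tbinom{D+m}{D}\tbinom{D+l}{D}\le e^H2^l,\qquad H=CD\log(e+m/D).
\]

\step{Step 2: All projections are large.}
We use a Bernoulli decomposition (compare Aizenman et al., 2009). Let $\xi'$ be an independent copy of $\xi$. Put $\omega_i=|\xi_i-\xi_i'|/2$ if this is at most $t_0$, and $\omega_i=0$ otherwise. For $t_0=t_0(q,\kappa)$ large, $\E\omega_i^2\ge1/4$.

Put $\mu_i=(\xi_i+\xi_i')/2$ if $\omega_i>0$, and $\mu_i=\xi_i$ otherwise. Let $x=\xi-\mu$. Given $(\mu,\omega)$, the $x_i$ are independent and uniform on $\{\pm\omega_i\}$. Add a coordinate with $\mu_0=1$ and $x_0=\omega_0=0$, so that $\bar\xi=(1,\xi)=\mu+x$.

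Write $\Sigma=\sum_i\omega_i^2P_{ii}$. We claim that, simultaneously for all $P$,
\begin{align}
\Big|\Sigma-\sum_iP_{ii}\E\omega_i^2\Big|&\le C\sqrt{V_1m},\label{eq:s1}\\
|\ip{x}{P\bar\xi}-\Sigma|&\le C\sqrt{V_2(\|P\bar\xi\|^2+\Sigma)},\label{eq:s2}\\
\big|\|Px\|^2-\Sigma\big|&\le C\sqrt{V_3(\|Px\|^2+\Sigma)},\label{eq:s3}
\end{align}
where $\E e^{V_j}\le2e^H$.

The difference in \eqref{eq:s1} equals $\E_\eps\ip{(\omega^2-\E\omega^2)\eps}{P\eps}$. Apply Lemma~\ref{lem:tensor} to $\cC(\eps)$, given $\eps$, and then Cauchy--Schwarz in $\eps$. Averaging $V$ over $\eps$ preserves its exponential moment bound, by Jensen's inequality.

For \eqref{eq:s2}, apply Lemma~\ref{lem:dec} with $B=P$ and $g=P\bar\xi$. Then apply Lemma~\ref{lem:tensor} to $x_I$ and $\cC(\mu+2x_{I^c})$, given $(\mu,\omega,I,x_{I^c})$, and average in the same way. For \eqref{eq:s3}, do the same with $g=Px$.

Fix a small constant $\delta$. If $k\ge CD$, then $\max_jV_j\le\delta m$ outside an event of probability at most $6e^{H-\delta m}\le e^{-ck}/2$. In that case \eqref{eq:s1} gives $\Sigma\ge m/8$, and \eqref{eq:s3} gives $\|Px\|^2\le2\Sigma$.

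Suppose $\|P\bar\xi\|^2\le\Sigma/16$. Then \eqref{eq:s2} gives $\ip{Px}{P\bar\xi}\ge\Sigma/2$, while Cauchy--Schwarz bounds it by $\Sigma/\sqrt8$. This is a contradiction. Hence $\|P\bar\xi\|^2>m/128\ge c_0k$ for all $P$.

\step{Step 3: Sketching.}
Let $G$ be $n\times m$. For each $G$, Step 2 applies to the matrices $X=[a,A]^\top G$ with $(A,a)\in\mathcal V$.

Fix $\xi$ in the event of the lemma, and a witness $(A,a)$. Put $g=a+A\xi$ and $Q=\min(AA^\top,I)$. The smallest singular value of $X$ is at least that of $Q^{1/2}G$. By Gordon's (1985) min--max inequality, the latter has mean at least $\sqrt{\tr Q-1}-\sqrt m$. It is $1$-Lipschitz in $G$, so it exceeds $\sqrt k/2$ with probability at least $3/4$.

Also $\|X^\top\bar\xi\|^2=\|G^\top g\|^2\le4m\|g\|^2$ with probability at least $3/4$. So with probability at least $1/2$ over $G$, the matrix $X$ has rank $m$ and
\[
\|P_X\bar\xi\|^2\le16m\|g\|^2/k\le c_0k .
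\]
Fubini's theorem and Step 2 prove the first claim. The second follows from a union bound over $k=2^jC(D+x)$, $j\ge0$.
\end{proof}

\subsection{Proof of the main result}

\step{Step 1: Basic inequality.}
As in Peng (2026), first-order optimality gives $C_p(\hat w)\le C_p(w)-\|g_{\hat w-w}\|^2$ for $w\in\W$. Hence
\[
n\Delta\le\E\sup_{u\in\W-\W}Z(u),\qquad Z(u)=2\ip\xi{g_u}-2\tr A_u-\|g_u\|^2 .
\]
On this set $\|A_u\|_\op\le2\phi$. Put $\theta=c_0/(32\phi^2)$, $y_u=a_u+2A_u\xi_{I^c}$, and $\varphi_i(z)=2z_i+\theta\|z\|^2$ for $z\in\R^n$. Lemma~\ref{lem:dec} with $B=A_u$ gives $Z=Z_1+Z_2+Z_3$, where
\begin{align*}
Z_1(u)&=\E_\eps\big[4\ip{\xi_I}{y_u}-\theta\|y_u\|^2\big],\\
Z_2(u)&=\sum_i\zeta_i\varphi_i(A_ue_i)-\theta\|A_u\|_\F^2,\\
Z_3(u)&=2\theta\|A_u\|_\F^2-(1-\theta)\|g_u\|^2 .
\end{align*}

\step{Step 2: The terms $Z_1$ and $Z_3$.}
Let $P$ project onto $\{y_u:u\in\R^M\}$. It depends only on $I$ and $\xi_{I^c}$, so
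\[
\E\sup Z_1\le4\theta^{-1}\E\|P\xi_I\|^2\le C(M\wedge n).
\]
Next, $\|A_u\|_\F^2\le4\phi^2\nu(A_u)$, so
\begin{equation}\label{eq:Z3}
Z_3(u)\le(c_0/4)\{\nu(A_u)-2c_0^{-1}\|g_u\|^2\}.
\end{equation}
Lemma~\ref{lem:small} and $\nu\le n$ give $\E\sup Z_3\le C(M\wedge n)$.

\step{Step 3: The term $Z_2$.}
For independent centered $\eta_i$, put
\[
\cE(\eta)=\E\sup_u\Big\{\sum_i\eta_i\varphi_i(A_ue_i)-\tfrac\theta2\|A_u\|_\F^2\Big\}.
\]
The $\varphi_i$ are bounded and $C$-Lipschitz on the ball of radius $2\phi$. Boundedness gives $\cE(\eta)\le C\sum_i\E|\eta_i|$.

For a second bound we use vector contraction (compare Maurer, 2016). Symmetrization and Jensen's inequality replace $\eta_i$ by $C\gamma_i\eta_i$, with independent standard normal $\gamma_i$. Given $\eta$, apply the Sudakov--Fernique inequality, which holds for Gaussian processes with a common mean function (Chatterjee, 2005). With $G$ of size $n\times n$, this gives
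\begin{equation}\label{eq:contr}
\cE(\eta)\le\E\sup_u\big\{C\ip{G\diag\eta}{A_u}-\tfrac\theta2\|A_u\|_\F^2\big\}.
\end{equation}
Suppose the variances of the $\eta_i$ are at most $v$. The entries of $G\diag\eta$ are uncorrelated, and the $A_u$ lie in a space of dimension at most $M$. So $\cE(\eta)\le CMv$.

For $T>0$, let $\zeta_i'$ be $\xi_i^21\{\xi_i^2\le T\}$ minus its mean, and let $\zeta''=\zeta-\zeta'$. Then
\begin{equation}\label{eq:trunc}
\E\sup Z_2\le\cE(\zeta')+\cE(\zeta''),\qquad \E\zeta_i'^2\le CT^{2-p},\qquad \E|\zeta_i''|\le CT^{1-p}.
\end{equation}
Taking $T=n/M$ gives $\E\sup Z_2\le Cn(M/n)^{p-1}$. We also have $\E\sup Z_2\le\cE(\zeta)\le Cn$. The theorem follows. \qed

\section{Proof of Theorem~\ref{th:3}}

\subsection{Preliminaries}

Keep $Z_1,Z_2,Z_3$, where now $\|u\|_1\le2$. Put $\Phi=n\psi^{(1)}$.

Suppose that $\tau>1$. Then $\Phi=\tau\sqrt{ns}\le n$ and $M>\sqrt n$. Put $m=\lceil n/\Phi\rceil\le M$ and $\tau_*^2=\tau^2/\log(1+\tau^2)\ge1$.

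If $M\le n$, then $s=1$ and $M/m\le2\tau^q$. If $M>n$, the definition of $s$ gives
\begin{equation}\label{eq:logM}
\log M\le2s\log(en/s)=2s\log(e\tau^{2q-2}).
\end{equation}
In both cases $\log(eM/m)\le Cs\log(1+\tau^2)$. Hence
\begin{equation}\label{eq:m}
n/m+\tau_*^2\,m\log(eM/m)\le C\Phi .
\end{equation}

We use Maurey's sampling argument. Let $\tilde u$ be the average of $m$ independent vectors with values in $\{0,\pm2e_j:j\le M\}$ and mean $u$. Write $\tilde\E$ for expectation over them. The vector $\tilde u$ is $m$-sparse and takes at most $(3eM/m)^m$ values. If $h_u=\sum_ju_jh_j$ with Euclidean vectors satisfying $\|h_j\|\le R$, then
\begin{equation}\label{eq:maurey}
\tilde\E\|h_{\tilde u-u}\|^2\le4R^2/m,\qquad \tilde\E\|h_{\tilde u-u}\|^4\le CR^4/m^2 .
\end{equation}
Let $P_J$ project onto the span of $\{h_j:j\in J\}$. For $\lambda>0$ and any vector $\eta$, the first bound gives
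\[
\sup_u\{\ip\eta{h_u}-\lambda\|h_u\|^2\}\le\max_{|J|=m}\frac{\|P_J\eta\|^2}{4\lambda}+\frac{4\lambda R^2}{m}.
\]
Now let $\eta$ have independent centered coordinates with sub-Gaussian norm at most $C\tau_*$. Nets in the ranges of the $P_J$ and a union bound give $\E\max_J\|P_J\eta\|^2\le C\tau_*^2m\log(eM/m)$. For constant $\lambda$, \eqref{eq:m} yields
\begin{equation}\label{eq:hull}
\E\sup_u\{\ip\eta{h_u}-\lambda\|h_u\|^2\}\le C(1+R^2/n)\Phi .
\end{equation}

\subsection{Proof of the main result}

\step{Step 1: The terms $Z_1$ and $Z_3$.}
We show that both have expected supremum at most $C\Phi$. If $\tau=1$, this follows from the proof of Theorem~\ref{th:2}. So let $\tau>1$. The assumptions give $\E\max_j(\|y_{e_j}\|^2+\|g_{e_j}\|^2)\le Cn$.

Split each $\xi_i$ at the level $|\xi_i|=\tau$ and center both parts. By convexity of the exponential,
\[
\E\exp\big(\xi_i^21\{|\xi_i|\le\tau\}/\tau_*^2\big)\le1+\big(e^{\tau^2/\tau_*^2}-1\big)/\tau^2=2 .
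\]
So \eqref{eq:hull} applies to the small part, given $I$ and $\xi_{I^c}$. The large part has variance at most $\kappa^q\tau^{2-q}$. The projection bound shows that it contributes at most $C(M\wedge n)\tau^{2-q}\le C\Phi$. This handles $Z_1$.

By convexity and \eqref{eq:maurey}, $Z_3(u)\le\tilde\E Z_3(\tilde u)+4\max_j\|g_{e_j}\|^2/m$. Apply \eqref{eq:Z3} and Lemma~\ref{lem:small} to each of the $\binom Mm$ supports. A union bound gives
\[
\E\sup Z_3\le C\{m\log(eM/m)+n/m\}\le C\Phi .
\]

\step{Step 2: The term $Z_2$ for $q\le4$.}
Given $\eta$, each $\ip{G\diag\eta}{A_j}$ is Gaussian with variance at most $\phi^2\|\eta\|^2$. So \eqref{eq:contr} gives
\begin{equation}\label{eq:max}
\cE(\eta)\le C\sqrt{nv\log M}.
\end{equation}
Use \eqref{eq:trunc} with $T=(n/\log M)^{2/q}$. This gives $\E\sup Z_2\le Cn(\log M/n)^{1-2/q}$. With the two bounds from the proof of Theorem~\ref{th:2}, we obtain $\E\sup Z_2\le Cn\psi^{(2)}$.

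\step{Step 3: The term $Z_2$ for $q>4$.}
We already know that $\E\sup Z_2\le C\min\{\bar M,\sqrt{n\log M}\}$. This is at most $C\Phi$ if $\tau=1$. By \eqref{eq:logM}, the same is true if $\tau>1$ and $M>n$. It remains to treat $\tau>1$ and $M\le n$, where $\Phi\ge\sqrt n$.

Take $T=n^{1/20}$. Since $\E\zeta_i''^2\le CT^{2-q/2}$, \eqref{eq:max} gives $\cE(\zeta'')\le C\sqrt n$.

Write $\eta=\zeta'$, so that $|\eta_i|\le T$ and $\E\eta_i^2\le\kappa^4$. Put $r_i(u)=\|A_ue_i\|$. We claim that
\begin{equation}\label{eq:pos}
\E\sup_u\sum_i(\eta_i^2-18\kappa^4)\,r_i(u)^2\le C\Phi .
\end{equation}
Assume this. In \eqref{eq:contr}, add and subtract $\lambda\|A_u\diag\eta\|_\F^2$ with $\lambda=\theta/(36\kappa^4)$. Apply \eqref{eq:hull} to the Gaussian noise $G$ and $h_j=A_j\diag\eta$, given $\eta$, with $R=\phi\|\eta\|$. Together with \eqref{eq:pos}, this gives $\cE(\zeta')\le C\Phi$, as required.

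To prove \eqref{eq:pos}, let $\tilde u_0$ be a second Maurey average, with $m_0=\lceil n^{1/3}\rceil\le M$ terms. Put
\[
b_i=\big(r_i(\tilde u)\wedge T^{-1}\big)^2,\qquad b_i'=\big(r_i(\tilde u_0)-T^{-1}\big)_+^2 .
\]
We have $r_i(u)\le r_i(\tilde u)\wedge T^{-1}+r_i(\tilde u-u)+(r_i(u)-T^{-1})_+$, and the last term is convex in $u$. Also $(z-T^{-1})_+^2\le T^2z^4$ for $z\ge0$. So \eqref{eq:maurey} gives
\[
r_i(u)^2\le3\tilde\E(b_i+b_i')+\frac Cm,\qquad \tilde\E(b_i+b_i')\le3r_i(u)^2+\frac Cm+\frac{CT^2}{m_0^2}.
\]
For a finite set $\mathcal B\subset[0,\bar b]^n$, the inequality $e^z\le1+2z$ on $[0,1]$ gives
\[
\E\max_{b\in\mathcal B}\sum_i(\eta_i^2-2\kappa^4)b_i\le T^2\bar b\log|\mathcal B| .
\]
Apply this to the possible values of $b$, with $\bar b=T^{-2}$, and of $b'$, with $\bar b=4\phi^2$. The left side of \eqref{eq:pos} is then at most
\[
C\{m\log(eM/m)+n/m+T^2m_0\log(en)+nT^2/m_0^2\}.
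\]
The last two terms are $O(n^{13/30}\log(en))$. So the total is at most $C\Phi$. \qed

\section{Proof of Theorem~\ref{th:4}}

Take deterministic candidates proportional to $e_1,\dots,e_{M\wedge n}$. Lemma~\ref{lem:spike} with $\tau=N=1$ and $\ell=M\wedge n$ gives the bound $c(M\wedge n)/n$. This settles $q\ge4$, and also $n\le n_1$.

Otherwise repeat Step 2 of Appendix~\ref{app:lower} with $\tau^2=\max\{n/M,\alpha^{-2}\}$. Now $\ell\le1\vee M/4$, so there are at most $M$ cells. Take the cell projections as candidates. Their span contains every $\Pi_S/2$, which has norm at most one. Lemma~\ref{lem:spike} gives the bound $c\tau^{2-q}$. \qed

\section{Proof of Theorem~\ref{th:5}}

\subsection{Preliminaries}

Define the norm
\[
\|x\|_{(k)}=\inf_{x=x'+x''}\big\{\|x'\|_1+\sqrt k\,\|x''\|\big\}.
\]
It is monotone in each $|x_i|$. For a random vector $y$ and a fixed $x$, Minkowski's inequality gives
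\begin{equation}\label{eq:mink}
\big(\E\|xy\|_{(k)}^2\big)^{1/2}\le\big\|x\,(\E y^2)^{1/2}\big\|_{(k)} .
\end{equation}
To see this, split each coordinate on the left in the proportions that are optimal on the right.

\begin{lemma}[Heavy tails on a union of ranges]\label{lem:cone}
Let $4<r<q$. Let the $\xi_i$ be independent and centered, with $\E|\xi_i|^q\le\kappa^q$. Let $\mathcal T$ be a linear space of $n\times k$ matrices, of dimension at most $k$, and let $\cC$ be the union of their ranges. Then $h_l(\cC)\le4^{k+l}$, and
\[
\Gamma=\sup_{y\in\cC,\ \|y\|\le1}|\ip\xi y|,\qquad \Lambda=\sup_{X\in\mathcal T}\Big\|\Big((1+\xi_i^2)\sqrt{(P_X)_{ii}}\Big)_i\Big\|_{(k)}
\]
satisfy $\|\Gamma\|_{L_r}\le C_r\sqrt k$ and $\|\Lambda\|_{L_{r/2}}\le C_rk$.
\end{lemma}

\begin{proof}
Points of $\cC$ are bilinear in two vectors of $\R^k$. So $h_l\le\bar h_l:=\binom{k+l-1}{l}^2\le4^{k+l}$.

Put $\lambda_i=(1+|\xi_i|)^q/(2\kappa)^q$, which has mean at most one. Let $\lambda^{[l]}$ be the diagonal operator on tensors with entries $\lambda_{i_1}\cdots\lambda_{i_l}$ at distinct indices, and zero elsewhere. Then $\chi_l=\tr(\Pi_l\lambda^{[l]})$ has mean at most $\bar h_l$. By a union bound, $W=1\vee\sup_{l\ge1}\frac12(\chi_l/\bar h_l)^{1/l}$ satisfies $\P(W>t)\le1/t$.

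Fix $X\in\mathcal T$ and put $P=P_X$. The range of $\Pi_l$ contains all symmetric tensors over the range of $X$. The projector onto these has diagonal entries $\operatorname{per}(P_{SS})/l!$ at the orderings of an $l$-set $S$. For a positive semidefinite matrix, the permanent is at least the product of the diagonal entries (Marcus, 1963). Hence, for unit $y\in\cC$,
\[
\mathsf E_l\big((\lambda_iP_{ii})_i\big)\le\chi_l,\qquad l!\,\mathsf E_l(\lambda y^2)=\ip{y^{\otimes l}}{\lambda^{[l]}y^{\otimes l}}\le\chi_l .
\]
For a nonnegative vector $x$ with decreasing rearrangement $x^*$, we have $l!\,\mathsf E_l(x)\ge(\sum_{j\ge l}x_j^*)^l$. Therefore, for $1\le l\le k$,
\begin{equation}\label{eq:tails}
\sum_{j\ge l}(\lambda y^2)_j^*\le CWk^2/l^2,\qquad \sum_{j\ge l}(\lambda_iP_{ii})_j^*\le CWk^2/l .
\end{equation}

Order the coordinates by $\lambda_iy_i^2$. Let $J_l$ hold the ranks in $[l,2l)$, for dyadic $l\le k$. By H\"older's inequality and \eqref{eq:tails},
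\[
\sum_{J_l}|\xi_iy_i|\le C\sqrt l\,(Wk^2/l^2)^{1/q}.
\]
On the remaining coordinates, $\sum\xi_i^2y_i^2\le CW^{2/q}$. Since $q>4$, the sum over $l$ is geometric, and $\|\xi y\|_{(k)}\le CW^{1/q}\sqrt k$. Lemma~\ref{lem:tensor} gives $\Gamma\le C\sqrt{k+V}\,W^{1/q}$, where $V/k$ has bounded moments of every order. The bound on $\Gamma$ follows from H\"older's inequality.

Now order the coordinates by $\lambda_iP_{ii}$. Since $P_{ii}\le1$ and $q>4$, we have $(1+\xi_i^2)\sqrt{P_{ii}}\le C(\lambda_iP_{ii})^{2/q}$. The sum over $J_l$ is therefore at most $CW^{2/q}k^{4/q}l^{1-4/q}$. On the remaining coordinates, H\"older's inequality and $\tr P\le k$ give
\[
\sum(1+\xi_i^2)^2P_{ii}\le C\Big(\sum\lambda_iP_{ii}\Big)^{4/q}k^{1-4/q}\le CW^{4/q}k .
\]
Hence $\Lambda\le CW^{2/q}k$.
\end{proof}

The next construction comes from randomized low-rank approximation (Halko et al., 2011).

\begin{lemma}[Trimming by a sketch]\label{lem:sketch}
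Let $k\ge1$ be an integer with $\nu(A)\le k$, and let $G$ be $n\times6k$. Put $Q=\min(AA^\top,I)$ and $R=\min(A^\top A,I)$. There is a matrix $B=A-AGL$, with $L$ a function of $(A,G)$, such that for all $i$,
\[
\E B=A^\circ,\qquad \E\|Be_i\|^2\le R_{ii},\qquad \E\|B^\top e_i\|^2\le2Q_{ii}.
\]
Moreover $\sqrt{Q_{ii}}\le10\,\E\sqrt{(P_{AG})_{ii}}$.
\end{lemma}

\begin{proof}
Let $A_1=A-A^\circ$. It has rank $\rho\le k$, and $\|A^\circ\|_\F^2\le k$. Let the $\rho$ columns of $U$ be its right singular vectors. Put $G_1=U^\top G$ and $L=G_1^+U^\top$. Then $B=A^\circ-A^\circ GL$, and $A^\circ G$ is independent of $G_1$. The three moment statements follow from
\[
\E(G_1G_1^\top)^{-1}=I/(6k-\rho-1)\preceq I/(4k).
\]

For the last claim, write $P=P_{AG}$ and $Q_{ii}=\|P_{A_1}e_i\|^2+\|A^{\circ\top}e_i\|^2$. We use $\sqrt{P_{ii}}\ge y_i/\|y\|$ for $y$ in the range of $AG$. A vanishing term needs no argument.

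For the first term, let $u=P_{A_1}e_i/\|P_{A_1}e_i\|$ and $x=A_1^+u$, so that $\|x\|\le1$. Then $AGLx=u+A^\circ GLx$. The second summand is symmetric, and its mean squared norm is at most $1/4$. With probability at least $1/4$, it has norm at most one and a nonnegative $i$th coordinate. So $\E\sqrt{P_{ii}}\ge\|P_{A_1}e_i\|/8$.

For the second term, let $x=A^{\circ\top}e_i/\|A^{\circ\top}e_i\|$. Let $v$ be the projection of $G^\top x$ onto $\ker G_1$. Then $\|v\|^2$ is chi-squared with $6k-\rho$ degrees of freedom. The vector $y=AGv=A^\circ Gv$ satisfies
\[
y_i=\|A^{\circ\top}e_i\|\,\|v\|^2,\qquad \|y\|\le\|v\|^2+\|A^\circ(I-xx^\top)Gv\| .
\]
The matrix $A^\circ(I-xx^\top)G$ is independent of $v$. Thus $\E(\|y\|/\|v\|^2)\le1+\sqrt{k/(5k-2)}\le2$. Jensen's inequality gives $\E\sqrt{P_{ii}}\ge\|A^{\circ\top}e_i\|/2$.
\end{proof}

\subsection{Proof of the main result}

For integers $k\ge D\wedge n$, put
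\[
\Xi_k=\sup\big\{|\ip\xi{g_w}-\ttr A_w|:\ \|g_w\|^2\le k,\ \nu(A_w)\le k\big\}.
\]
Fix $4<r<q$. Steps 1 and 2 show that
\begin{equation}\label{eq:Xi}
\|\Xi_k\|_{L_{r/2}}\le Ck .
\end{equation}
For $k\ge n$ this is immediate from $\Xi_k\le\sqrt k\,\|\xi\|+n$. So assume $k\ge D$. We use Lemma~\ref{lem:cone} with $7k$ in place of $k$, adding zero columns as needed. This changes the norm $\|\cdot\|_{(k)}$ by a bounded factor.

\step{Step 1: The off-diagonal part.}
Let $\bar\Lambda$ be the sum of the variables $\Lambda$ for the spaces $\{A_wG\}$ and $\{A_w^\top G\}$, averaged over $G$. For every $r'\in(4,q)$ we have $\|\bar\Lambda\|_{L_{r'/2}}\le C_{r'}k$.

Fix $w$ as in the definition of $\Xi_k$. Take $B,L,Q,R$ from Lemma~\ref{lem:sketch} for $A=A_w$. The last claim of that lemma, applied to $A$ and $A^\top$, gives
\[
\big\|(1+\xi^2)\sqrt{\diag Q}\big\|_{(k)}+\big\|(1+\xi^2)\sqrt{\diag R}\big\|_{(k)}\le C\bar\Lambda .
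\]
Since $R_{ii}\le1$ and $\tr R\le k$, it follows that $\sum_i\xi_i^2R_{ii}\le C\bar\Lambda$.

Apply Lemma~\ref{lem:dec} with $x=\xi$, $g=g_w$ and this $B$. Its vector $y$ equals
\[
a_w+2A_w\xi_{I^c}+A_wGL(\eps\xi),
\]
which lies in the range of $[a_w+2A_w\xi_{I^c},\,A_wG]$. Given $(I,\xi_{I^c},G)$, these matrices form a fixed linear space of dimension at most $D$. Let $\Gamma$ be the variable of Lemma~\ref{lem:cone} for this space and the noise $\xi_I$. It does not depend on $w$. Averaging over $(\eps,G)$ and using Cauchy--Schwarz,
\begin{equation}\label{eq:off}
\Big|\ip\xi{g_w}-\sum_i\xi_i^2A^\circ_{ii}\Big|\le2\,(\E_{\eps,G}\Gamma^2)^{1/2}\,(k+C\bar\Lambda)^{1/2}.
\end{equation}

\step{Step 2: The diagonal part.}
We have $\sum_i\zeta_iA^\circ_{ii}=\E_{\eps,G}\ip{\zeta\eps}{B\eps}$. The vector $y=B\eps$ lies in the range of $A_w[\eps,G]$, and $\E_{\eps,G}\,y_i^2\le2Q_{ii}$.

Given $(\eps,G)$, apply Lemma~\ref{lem:tensor} to $\eta=\zeta\eps$ and the union of these ranges over all $w$, with $H\le Ck$. It gives
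\[
|\ip{\zeta\eps}y|\le C(1+V/k)^{1/2}\big(\sqrt k\,\|y\|+\|\zeta y\|_{(k)}\big).
\]
By Cauchy--Schwarz, \eqref{eq:mink} and $\tr Q\le k$,
\begin{equation}\label{eq:diag}
\Big|\sum_i\zeta_iA^\circ_{ii}\Big|\le C(1+\E_{\eps,G}V/k)^{1/2}(k+\bar\Lambda).
\end{equation}
The right sides of \eqref{eq:off} and \eqref{eq:diag} do not depend on $w$. By Jensen's and H\"older's inequalities, both have $L_{r/2}$ norm at most $Ck$. This proves \eqref{eq:Xi}.

\step{Step 3: The oracle inequality.}
Let $\mu^*$ be the projection of $f$ onto the span of the candidates. At $\mu^*$, the objective in \eqref{eq:est} is at most $\Xi_{\hat k}$, so the same holds at $\hat\mu$. The vectors $\hat f_w$ with $w\in\mathcal B_{\hat k}$ fill the ball of radius $(c_0\hat k)^{1/2}$ in that span. Hence
\[
\|\hat\mu-f\|^2-\|\mu^*-f\|^2=\|\hat\mu-\mu^*\|^2\le4\,\Xi_{\hat k}^2/(c_0\hat k).
\]
If $D\ge n$, then $\hat k=n$ and \eqref{eq:Xi} finishes the proof. Otherwise, Lemma~\ref{lem:small} gives $\P(\hat k>k)\le e^{-ck}$ for $k=2^jD\ge CD$. By H\"older's inequality and \eqref{eq:Xi},
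\[
\E\|\hat\mu-\mu^*\|^2\le C\sum_{k=2^jD}k\,\P(\hat k=k)^{1-4/r}\le CD .
\]

Finally, let $\tilde f$ and $f^*$ be the projections of $\hat\mu$ and $f$ onto the convex hull of the candidates. The optimality condition for $\tilde f$ gives
\[
\|\tilde f-f\|^2-\|f^*-f\|^2\le2\ip{\hat\mu-\mu^*}{\tilde f-f^*}-\|\tilde f-f^*\|^2\le\|\hat\mu-\mu^*\|^2 .
\]
This proves the last claim. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aizenman, M., Germinet, F., Klein, A. and Warzel, S. (2009). On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143, 219--238.

Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators. \emph{Ann. Statist.} 46, 30--59.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.

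Chardin, M. (1989). Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France} 117, 305--318.

Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} 49, 1347--1377.

Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for aggregation of affine estimators. \emph{Ann. Statist.} 40, 2327--2355.

Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 265--289.

Halko, N., Martinsson, P.-G. and Tropp, J. A. (2011). Finding structure with randomness. \emph{SIAM Rev.} 53, 217--288.

Han, Q. and Wellner, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} 47, 2286--2319.

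Hansen, B. E. (2007). Least squares model averaging. \emph{Econometrica} 75, 1175--1189.

Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52, 3396--3410.

Marcus, M. (1963). The permanent analogue of the Hadamard determinant theorem. \emph{Bull. Amer. Math. Soc.} 69, 494--496.

Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. \emph{Algorithmic Learning Theory}, 3--17.

Mendelson, S. (2017). On aggregation for heavy-tailed classes. \emph{Probab. Theory Related Fields} 168, 641--674.

Morgan, A. and Sommese, A. (1987). A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl. Math. Comput.} 24, 101--113.

Peng, J. (2025). Mallows-type model averaging: non-asymptotic analysis and all-subset combination. arXiv:2505.02637.

Peng, J. (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

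Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39, 731--771.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, no. 82.

Shoup, V. and Smolensky, R. (1997). Lower bounds for polynomial evaluation and interpolation problems. \emph{Comput. Complexity} 6, 301--311.

Tsybakov, A. B. (2003). Optimal rates of aggregation. \emph{Learning Theory and Kernel Machines}, 303--313.

Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. \emph{Probab. Theory Related Fields} 150, 471--509.

Wan, A. T. K., Zhang, X. and Zou, G. (2010). Least squares model averaging by Mallows criterion. \emph{J. Econometrics} 156, 277--283.

Zhang, X. (2021). A new study on asymptotic optimality of least squares model averaging. \emph{Econometric Theory} 37, 388--407.
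\par}

\end{document}
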